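\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\wh}{\widehat}
\newcommand{\topdeg}{\operatorname{top.tr.deg}}
\newcommand{\Topdeg}{\operatorname{Top.tr.deg}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\card}{\operatorname{card}}

\begin{document}

\title{Topological transcendence degree via Cauchy's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Temkin proved that the topological transcendence degree of an extension of complete real-valued fields is at most its topological generating degree, and that in positive residual characteristic it is not additive in towers. We deduce both theorems from the elementary bound for the Taylor coefficients of a polynomial in terms of the distance to its roots. The inequality follows by Taylor's formula. Non-additivity is exhibited by the single series $\sum_{n\ge1}t^{p^{-n}+p^{-2n}}$, in equal and mixed characteristic alike. Neither modules of differentials nor ramification theory are used.
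\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}
Matignon and Reversat \cite[Th\'eor\`eme~2]{MR} discovered that in positive residual characteristic a completed algebraic closure $\wh{k(x)^a}$ can be $k$-isomorphic to a proper subfield of itself. Kedlaya and Temkin \cite{KT} found this again for $k$ trivially valued of characteristic $p$, and used it to answer a question of Fargues and Fontaine on untilts of $\mathbf C_p^\flat$. A general theory of topologically algebraic, or {\em topgebraic}, dependence was then developed by Temkin in \cite{Tem21} and continued in \cite{Tem25}.

Two results are singled out in \cite{Tem21}. The {\em main inequality} \cite[Theorem~3.2.1]{Tem21} says that an independent set is never larger than a generating one. The {\em main pathology} \cite[Theorem~5.2.2]{Tem21} is a tower $L/l/k$, starting with a prescribed primitive extension $l/k$, in which all three extensions have topological transcendence degree one. The purpose of this note is to give short proofs of both.

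\subsection{Motivation}

\subsubsection{The inequality}
In \cite{Tem21} the inequality is derived from a theorem on perturbations of embeddings of fields. That theorem is proved by moving one generator at a time with the help of \cite[Lemma~6.3.2]{Tem10}, composing the resulting isomorphisms, and applying Zorn's lemma. For the inequality, however, one only has to know that a nonzero polynomial does not vanish at the perturbed point, and this can be checked directly.

\subsubsection{The tower}
The construction of the tower in \cite{Tem21} is less elementary. It uses K\"ahler seminorms and completed differentials, infinitely divisible differentials of valuation rings, extensions of zero different, and splitting radii of discs. The refinement in \cite[\S3.1]{Tem25} follows the same route. The proof in \cite{KT} is much shorter, but it treats only $k((t))$ in characteristic $p$, and it still relies on completed differentials and on a criterion for algebraicity of generalized power series. (Its authors describe it as somewhat simpler than the general argument of \cite{MR}; we rely on their account for this comparison.) It turns out that the general case needs none of these tools.

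\subsection{The results and an overview of the paper}

\subsubsection{Cauchy's estimate}
In \S\ref{termsec} we fix the terminology, list the textbook facts that are taken for granted, and prove Lemma~\ref{cauchy}. It states that $|g_j(t)|r^j\le|g(t)|$, where $g$ is a polynomial over a field $F$, the $g_j(t)$ are its Taylor coefficients at $t$, and $r$ is the distance from $t$ to $F^a$. The lemma is classical and follows at once by factoring $g$.

\subsubsection{The main inequality}
When $r$ is known to be positive, the lemma bounds the Taylor coefficients. In \S\ref{mainsec} we apply it once in each variable and obtain the main inequality for arbitrary extensions and cardinalities, see Theorem~\ref{mainineq}. The idea of replacing an independent set by nearby algebraic elements is Temkin's, and Proposition~\ref{perturb} is a form of his perturbation theorem. Our contribution is its direct proof.

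\subsubsection{Pathologies}
When the derivative is known to be large, the same lemma bounds $r$. In \S\ref{pathsec} we adjoin a sum $z$ of the divergent series $\sum t^{p^{-n}+p^{-2n}}$ and use this bound to approximate $t$ by elements algebraic over $k(z)$. This gives the main pathology, see Theorem~\ref{mainpath}.

Series of this shape, the associated nested discs, and the observation that only the last term of a partial sum survives differentiation come from \cite{KT}. The final change of generator is taken from \cite{Tem21}, and a comparison of residue fields and value groups like ours appears in \cite[\S2.2]{Tem25}. The new step is to approximate $t$ by powers of roots of explicit polynomials. This removes the differentials and works over every ground field. Also, we never have to show in advance that the discs have no algebraic point in common.

\section{Topgebraic dependence}\label{termsec}

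\subsection{Terminology}

\subsubsection{Valued fields}\label{facts}
Valuations are non-archimedean, real-valued, written multiplicatively, and possibly trivial. A complete valued field is called {\em analytic}. We use the following standard facts, see \cite[Chapter~3]{BGR}.
\begin{itemize}
\item[(a)] The valuation of an analytic field extends uniquely to its algebraic closure. The completion of an algebraically closed valued field is algebraically closed.
\item[(b)] In an algebraic extension of valued fields, the extension of residue fields is algebraic and the quotient of the value groups is torsion. Completion changes neither the residue field nor the value group.
\end{itemize}

\subsubsection{Radius}
We work inside an algebraically closed analytic field $\Omega$. For a subfield $F$, let $F^a$ be its algebraic closure in $\Omega$, and let $\wh F$ and $\wh{F^a}$ be the topological closures. By (a), $\wh{F^a}$ is algebraically closed, so it is also the completed algebraic closure of $\wh F$. The {\em radius} of $t\in\Omega$ over $F$ is
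$$r_F(t)=\inf_{a\in F^a}|t-a|.$$
We call $t$ {\em topgebraic} over $F$ if $r_F(t)=0$, that is, if $t\in\wh{F^a}$.

\subsubsection{The two degrees}
Let $L/K$ be an extension of analytic fields. A set $S\subseteq L$ is {\em topgebraically independent} over $K$ if the number
$$r_s=r_{K(S\setminus\{s\})}(s)$$
is positive for each $s\in S$. A set $T\subseteq L$ is {\em topgebraically generating} if $L\subseteq\wh{K(T)^a}$. We write $\topdeg(L/K)$ for the supremum of the cardinalities of independent sets, and $\Topdeg(L/K)$ for the least cardinality of a generating set.

\subsubsection{Types}
A {\em primitive} extension is one of the form $L=\wh{K(y)}$. It has type~1 if $y$ is topgebraic over $K$, type~2 if the extension of residue fields is transcendental, type~3 if $|L^\times|/|K^\times|$ is not torsion, and type~4 in the remaining case.

\subsection{Cauchy's estimate}

\begin{lem}\label{cauchy}
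Let $F\subseteq\Omega$ be a subfield, $t\in\Omega$ and $g\in F[X]$. Write $g(t+Z)=\sum_jg_j(t)Z^j$. Then $|g_j(t)|\,r_F(t)^j\le|g(t)|$ for all $j\ge1$.
\end{lem}
\begin{proof}
Factor $g=c\prod_i(X-a_i)$ with $a_i\in F^a$. Then $g_j(t)$ is the sum of the products obtained from $g(t)=c\prod_i(t-a_i)$ by deleting $j$ of the factors $t-a_i$. Each deleted factor has absolute value at least $r_F(t)$.
\end{proof}

\section{The main inequality}\label{mainsec}

\subsection{Perturbations}

\begin{prop}\label{perturb}
Let $S\subset\Omega$ be topgebraically independent over $K$, and for each $s\in S$ let $s'\in\Omega$ satisfy $|s'-s|<r_s$. Then for any distinct $s_1,\dots,s_n\in S$ and any nonzero $f\in K[X_1,\dots,X_n]$,
$$|f(s'_1,\dots,s'_n)-f(s_1,\dots,s_n)|<|f(s_1,\dots,s_n)|.$$
In particular, the family $(s')_{s\in S}$ is algebraically independent over $K$.
\end{prop}
\begin{proof}
Put $\mathbf s=(s_i)$, $\mathbf h=(s'_i-s_i)$ and $\mathbf r=(r_{s_i})$. Let $\partial_i^{(j)}$ be the divided derivative on $K[X_1,\dots,X_n]$, which acts by $X_i^m\mapsto\binom mjX_i^{m-j}$. Lemma~\ref{cauchy}, applied to the variable $X_i$ over the field $K(S\setminus\{s_i\})$, gives
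$$|\partial_i^{(j)}g(\mathbf s)|\,r_{s_i}^j\le|g(\mathbf s)|\qquad\text{for every }g\in K[X_1,\dots,X_n].$$
Since $\partial_i^{(j)}g$ again has coefficients in $K$, these bounds can be composed. Thus $\partial^{(J)}=\partial_1^{(j_1)}\cdots\partial_n^{(j_n)}$ satisfies
$$|\partial^{(J)}f(\mathbf s)|\,\mathbf r^J\le|f(\mathbf s)|.$$
It follows that $f(\mathbf s)\ne0$, for otherwise all Taylor coefficients of $f$ at $\mathbf s$ would vanish. It also follows that each term on the right of Taylor's formula
$$f(\mathbf s+\mathbf h)-f(\mathbf s)=\sum_{J\ne0}\partial^{(J)}f(\mathbf s)\,\mathbf h^J$$
has absolute value at most $|f(\mathbf s)|\,|\mathbf h^J|/\mathbf r^J<|f(\mathbf s)|$.
\end{proof}

\subsection{The inequality}

\begin{theor}\label{mainineq}
Let $L/K$ be an extension of analytic fields, $S\subseteq L$ a topgebraically independent set, and $T\subseteq L$ a topgebraically generating set. Then $\card(S)\le\card(T)$. Hence $\topdeg(L/K)\le\Topdeg(L/K)$.
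\end{theor}
\begin{proof}
Each $s\in S$ lies in the closure of $K(T)^a$, so we can choose $s'\in K(T)^a$ with $|s'-s|<r_s$. The family $(s')$ is algebraically independent by Proposition~\ref{perturb}. Therefore $\card(S)\le\trdeg(K(T)^a/K)\le\card(T)$.
\end{proof}

\begin{rem}
A finite generating set of least size is independent, since an element topgebraic over the others could be dropped. So the two degrees coincide whenever $\Topdeg(L/K)$ is finite, as in \cite[Theorem~3.2.3]{Tem21}.
\end{rem}

\section{Pathologies}\label{pathsec}
This section uses Lemma~\ref{cauchy} only with $j=1$.

\subsection{A primitive extension}

\subsubsection{The series}
The element $z$ constructed below should be thought of as $\sum_{n\ge1}t^{p^{-n}+p^{-2n}}$. The absolute values of the terms decrease to $1$. This makes $z$ a new element, and yet $t$ can be recovered from $z$ to any precision.

\begin{prop}\label{series}
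Let $F$ be an algebraically closed analytic field of residual characteristic $p>0$, let $k\subseteq F$ be a subfield, and let $t\in F$ satisfy $|t|>1\ge|pt|$. Then the valuation of $F$ extends to a purely transcendental extension $F(z)$ in such a way that $t$ is topgebraic over $k(z)$.
\end{prop}
\begin{proof}
Choose $u_n\in F$ with $u_0=t$ and $u_{n+1}^{p^2}=u_n$. For $n\ge1$ put
$$w_n=u_n^{p^n+1},\qquad c_n=w_1+\dots+w_n,$$
and let $\lambda=|t|^{-1/2}$, so that $|p|\le\lambda<1$. Since $|w_n|=|t|^{p^{-n}+p^{-2n}}$, we have
\begin{equation}\label{sizes}
|t|>|w_1|>|w_2|>\dots>1,\qquad|w_{n+1}/w_n|<\lambda^{1/p^n}.
\end{equation}

{\em Step 1: the valuation.} Let $|\ |_n$ be the Gauss valuation on $F[z]$ with center $c_n$ and radius $|w_{n+1}|$, given by $|\sum_ja_j(z-c_n)^j|_n=\max_j|a_j||w_{n+1}|^j$. For $a\in F$, the numbers
$$|z-a|_n=\max(|c_n-a|,|w_{n+1}|)$$
exceed $1$, and they do not increase with $n$ because $c_{n+1}-c_n=w_{n+1}$. Polynomials over $F$ split into linear factors, so $|f|=\lim_n|f|_n$ exists and is positive for each nonzero $f\in F[z]$. This limit defines a valuation on $F(z)$, and
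$$|z-c_n|\le|w_{n+1}|\qquad\text{for all }n\ge1.$$
Take $\Omega$ to be the completed algebraic closure of $\wh{F(z)}$.

{\em Step 2: approximating $u_n$.} Fix $n$. Each $w_i$ with $i\le n$ is a power of $u_n$, and the polynomial
$$g(X)=\sum_{i=1}^nX^{(p^i+1)p^{2(n-i)}}-z\ \in\ k(z)[X]$$
satisfies
$$g(u_n)=c_n-z,\qquad u_ng'(u_n)=\sum_{i=1}^n(p^i+1)p^{2(n-i)}w_i.$$
In the last sum, the term with $i=n$ has absolute value $|w_n|>1$, and the others have absolute value at most $|pt|\le1$. Hence $|u_ng'(u_n)|=|w_n|$, and Lemma~\ref{cauchy} gives $r_{k(z)}(u_n)\le|u_n|\,|w_{n+1}/w_n|$. By \eqref{sizes}, there is $v\in k(z)^a$ with
$$|v/u_n-1|<\lambda^{1/p^n}.$$

{\em Step 3: approximating $t$.} The $p^n$-th power map is additive modulo $p$ on the valuation ring, so $|(v/u_n)^{p^n}-1|\le\lambda$. Each further $p$-th power gains a factor of $\lambda$, because $|\varepsilon|\le\lambda$ implies
$$|(1+\varepsilon)^p-1|\le\max(|p\varepsilon|,|\varepsilon|^p)\le\lambda|\varepsilon|.$$
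After $n$ such steps we get $|v^{p^{2n}}/t-1|\le\lambda^{n+1}$. Thus $r_{k(z)}(t)\le\lambda^{n+1}|t|$ for every $n$, and $r_{k(z)}(t)=0$.
\end{proof}

\subsection{Non-additivity of topological transcendence degree}

\begin{theor}\label{mainpath}
Let $k$ be an analytic field of residual characteristic $p>0$, and let $l=\wh{k(x)}$ be a non-trivially valued extension with $r_k(x)>0$. Then there is a primitive extension $L=\wh{l(y)}$ of $l$ of type $4$ such that
$$L\subseteq\wh{k(y)^a}\qquad\text{and}\qquad|x-y|<r_k(x).$$
Moreover, $\wh{k(y)}$ is $k$-isomorphic to $l$, and
$$\topdeg(L/l)=\topdeg(l/k)=\topdeg(L/k)=1.$$
\end{theor}
\begin{proof}
Put $F=\wh{l^a}$. Some element of $k(x)\setminus k$ has absolute value greater than $1$: take $cx$ with $c\in k$ large if $k$ is non-trivially valued, and any element of $k(x)$ of absolute value greater than $1$ otherwise. A root $t\in F$ of this element, of large enough order, satisfies $|t|>1\ge|pt|$, and $x$ is algebraic over $k(t)$. Let $z$ and $\Omega$ be as in Proposition~\ref{series} and its proof. The algebraically closed analytic field $\wh{k(z)^a}$ contains $t$, hence $x$, hence $F$. So it equals $\Omega$.

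We can therefore choose $y\in k(z)^a$ with $|x-y|<r_k(x)$. By Proposition~\ref{perturb} with $S=\{x\}$,
\begin{equation}\label{close}
|f(y)-f(x)|<|f(x)|\qquad\text{for all nonzero }f\in k[X].
\end{equation}
So $y$ is transcendental over $k$, and $x\mapsto y$ defines an isometric $k$-isomorphism from $l$ onto $\wh{k(y)}$. Transcendence of $y$ gives $k(y)^a=k(z)^a$. Thus $\wh{k(y)^a}=\Omega$, and this field contains $L=\wh{l(y)}$.

The extension $L/l$ is not of type 1, since $y\in F$ would give $\Omega=F$, whereas $z\notin F$. By \eqref{close}, the subfields $k(y)$ and $l$ of $\Omega$ have the same value group and the same residue field. By \S\ref{facts}(b), the residue field of $\Omega=\wh{k(y)^a}$ is therefore algebraic over that of $l$, and $|\Omega^\times|/|l^\times|$ is torsion. This excludes types 2 and 3, so $L/l$ is of type 4.

Finally, $\{x\}$ is independent and generating for $l/k$, and $\{y\}$ is independent and generating for both $L/l$ and $L/k$. All three degrees are equal to $1$ by Theorem~\ref{mainineq}.
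\end{proof}

\begin{rem}
The assumption that $l$ is non-trivially valued is left implicit in \cite[Theorem~5.2.2]{Tem21} and is spelled out in \cite[\S3]{Tem25}. It cannot be dropped. Indeed, a primitive extension of a trivially valued field is either of type 3 or is itself trivially valued, and in the latter case it is of type 1 or 2.
\end{rem}

\subsubsection{Endomorphisms}
As in \cite{KT} and \cite{Tem21}, the tower yields the non-invertible endomorphisms of Matignon and Reversat.

\begin{cor}
Under the assumptions of Theorem~\ref{mainpath}, the field $F=\wh{k(x)^a}$ has an isometric $k$-endomorphism that is not surjective.
\end{cor}
\begin{proof}
By \S\ref{facts}(a), the isomorphism from $\wh{k(y)}$ onto $l$ extends to an isometric isomorphism $\phi$ from $\Omega=\wh{k(y)^a}$ onto $F$. Since $F\subsetneq\Omega$, we have $\phi(F)\subsetneq F$.
\end{proof}

\begin{thebibliography}{Tem25}

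\bibitem[BGR]{BGR}
S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren der Mathematischen Wissenschaften, vol.~261, Springer-Verlag, Berlin, 1984.

\bibitem[KT]{KT}
K.~S. Kedlaya and M.~Temkin, \emph{Endomorphisms of power series fields and residue fields of Fargues--Fontaine curves}, Proc. Amer. Math. Soc. \textbf{146} (2018), no.~2, 489--495.

\bibitem[MR]{MR}
M.~Matignon and M.~Reversat, \emph{Sous-corps ferm\'es d'un corps valu\'e}, J. Algebra \textbf{90} (1984), 491--515.

\bibitem[Tem10]{Tem10}
M.~Temkin, \emph{Stable modification of relative curves}, J. Algebraic Geom. \textbf{19} (2010), 603--677.

\bibitem[Tem21]{Tem21}
M.~Temkin, \emph{Topological transcendence degree}, J. Algebra \textbf{568} (2021), 35--60; arXiv:1610.09162.

\bibitem[Tem25]{Tem25}
M.~Temkin, \emph{Small extensions of analytic fields}, preprint, 2025, arXiv:2503.17749.

\end{thebibliography}

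\end{document}
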